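\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^d\setminus\{0\}}
\newcommand{\nn}{\mathfrak n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Energy critical NLS at the Hardy constant]
{Scattering for the Energy Critical NLS\\ at the Hardy Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing energy critical equation $i\partial_tu=Hu+|u|^{4/(d-2)}u$ on $\R^d$, $d\ge3$, where $H=-\Delta-\frac{(d-2)^2}{4|x|^2}$ carries the optimal Hardy constant. At this coupling the linear flow creates a trace at the pole with infinite potential energy. The endpoint Strichartz estimate fails, and the first Picard iterate is not defined.

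We prove that every datum of finite energy nevertheless determines a unique global solution, which scatters to a free wave in the energy norm. No symmetry or smallness is assumed. The flow is Lipschitz in $L^2$, uniformly in time. The proof rests on a one sided retarded estimate for sources that lie outside the dual of the form domain.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge3$, put
\[
 V(x)=-\frac{(d-2)^2}{4|x|^2},
\]
and let $H$ be the Friedrichs extension of $-\Delta+V$ from $C_c^\infty(\Rp)$. For any more negative coupling the operator is unbounded below. The quadratic form of $H$ is
\[
 Q(f)=\|\nabla_*f\|_2^2,\qquad \nabla_*=\nabla+\frac{d-2}2\frac{x}{|x|^2}.
\]
Our subject is the defocusing energy critical equation
\begin{equation}\label{eq:NLS}
 i\partial_tu=Hu+F(u),\qquad F(u)=|u|^pu,\qquad p=\frac4{d-2}.
\end{equation}
With $q=p+2=2d/(d-2)$, its energy is
\[
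 E(f)=\tfrac12Q(f)+\tfrac1qP(f),\qquad P(f)=\|f\|_q^q.
\]
The form $Q$ does not control the $L^q$ norm. The energy space is therefore
\[
 X=\{f\in L^q(\R^d):\nabla_*f\in L^2(\Rp)\},\qquad \|f\|_X=Q(f)^{1/2}+\|f\|_q,
\]
and it strictly contains $\dot H^1(\R^d)$. A \emph{weak solution} on an interval $I$ is a weakly continuous map $u:I\to X$ that satisfies \eqref{eq:NLS} in distributions away from $x=0$. The equation, the energy and the norm of $X$ are invariant under $u\mapsto\lambda^{(d-2)/2}u(\lambda^2t,\lambda x)$ and under $u\mapsto\overline u(-t,x)$.

\subsection{Main results}

The first theorem solves the Cauchy problem and the scattering problem for all data of finite energy.

\begin{theorem}[Global solutions and scattering]\label{thm:main}
Let $d\ge3$ and $u_0\in X$. There is a solution $u\in C(\R;X)$ of \eqref{eq:NLS} with $u(0)=u_0$, and its energy is constant.Let $v$ be a weak solution with $v(0)=u_0$. If $v$ is continuous in $X$, or if $E(v(t))\le E(u_0)$ for all $t$, then $v=u$.

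Moreover, there are $u_\pm\in\dot H^1(\R^d)$ such that
\begin{equation}\label{eq:scatter}
 \lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_X=0,\qquad E(u_0)=\tfrac12\|\nabla u_\pm\|_2^2.
\end{equation}
\end{theorem}

The comparison dynamics in \eqref{eq:scatter} is the free one. The group $e^{-itH}$ cannot play this role, because it does not preserve $X$. The next result describes the dependence on the data.

\begin{theorem}[Stability and final states]\label{thm:stab}
Let $u,v$ be solutions given by Theorem~\ref{thm:main}, with energies at most $E_0$ and $u(0)-v(0)\in L^2$. Then
\begin{equation}\label{eq:globalLip}
 \sup_{t\in\R}\|u(t)-v(t)\|_2^2+\iint_{\R\times\R^d}(|u|^p+|v|^p)|u-v|^2\,dx\,dt\le C(E_0)\|u(0)-v(0)\|_2^2.
\end{equation}
For each $T$, the map $u_0\mapsto u$ is continuous from $X$ to $C([-T,T];X)$. Every $u_+\in\dot H^1$ is the final state of at least one solution.
\end{theorem}

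Both theorems depend on a linear estimate. We write $\langle f,g\rangle=\int f\overline g$, denote Lorentz spaces by $L^{r,s}$, and set
\[
 \mathcal N(J)=L^1(J;L^2)+L^2(J;L^{q',2}).
\]

\begin{theorem}[One sided retarded estimate]\label{thm:ret}
Let $J=[t_1,t_2]$, $z\in L^\infty(J;X)\cap C(J;L^2)$ and $g\in L^\infty(J;L^{q'})$. Assume that $i\partial_tz=Hz+g$ away from $x=0$. Then, for every $M\ge1$,
\begin{equation}\label{eq:ret}
 \re\int_J\langle g,z\rangle\,dt+M\bigl\|z(t_2)-e^{-i(t_2-t_1)H}z(t_1)\bigr\|_2^2
 \le\frac1M\|z(t_1)\|_2^2+C_M\|g\|_{\mathcal N(J)}^2,
\end{equation}
where $C_M$ depends only on $M$ and $d$.
\end{theorem}

\begin{remark}[Limits of the results]
The defocusing sign is used already in the local theory, and we prove nothing about the focusing equation. The constant $C(E_0)$ comes from a compactness argument and is not explicit. We do not claim uniqueness in the last assertion of Theorem~\ref{thm:stab}.
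\end{remark}

\subsection{The mechanism}

The difficulty comes from a trace at the pole. Let $r=|x|$. On radial functions, the substitution $f=r^{-(d-2)/2}w$ turns $H$ into $-\Delta_{\R^2}$. Hence a nonzero radial $f\in C_c^\infty(\Rp)$ evolves into
\[
 e^{-itH}f=r^{-(d-2)/2}\bigl(c(t)+O(r)\bigr),\qquad c\not\equiv0.
\]
When $c(t)\ne0$, this function is not in $L^q$. By duality, the estimate $\|\int e^{itH}g\,dt\|_2\lesssim\|g\|_{L^2L^{q'}}$ is false. The nonlinearity sends the trace to a multiple of $r^{-(d+2)/2}$, whose product with the trace is not integrable. So the first Picard iterate has no meaning, however small $f$ may be.

D'Ancona and Ozawa \cite{DO} met a milder form of this obstruction for the Aharonov--Bohm operator, where a nonlinear phase pushes a trace out of the operator domain. They keep the singular source, measure it in a sum of $L^2$ and a lower Lebesgue space, and insert it into a retarded estimate. They analyze the exceptional channel with Bessel functions. Our argument has similar features. In our case the source leaves even the dual of the form domain, and only one side of the retarded estimate survives.

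To see which side, put $s=\log r$. At unit frequency and near the pole, the radial resolvent has kernel $-\max(s,s')+O(1)$. This kernel is unbounded on $L^2(ds)$, but its main part is \emph{positive}. The imaginary part, which measures the radiation, is infinitesimally bounded relative to that positive part. This gives \eqref{eq:ret}.

For the difference $z=u-v$ of two solutions, the source $g=F(u)-F(v)$ satisfies $\re g\overline z\gtrsim(|u|^p+|v|^p)|z|^2$. The first term in \eqref{eq:ret} then controls the last one, provided $u$ and $v$ do not concentrate. We obtain a Lipschitz estimate in $L^2$. Applied to $u(t+h)-u(t)$, it replaces all Strichartz estimates at the level of the energy.

No stability theory in $X$ is needed for the global result. We extract one concentration from each interval on which the Lipschitz estimate is not available, and we group these concentrations according to their weak limits.

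\subsection{Relation with the literature and organization}

Without potential, global existence and scattering are due to Bourgain \cite{Bou} for radial data in dimensions three and four. The general case was proved by Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}, Ryckman--Visan \cite{RV} and Visan \cite{Vis}, and we use it as a black box.

The closest earlier work is that of Killip--Miao--Visan--Zhang--Zheng \cite{KMVZZ}. They treat $-\Delta+a|x|^{-2}$ for $d=3$ and $a>-\frac14+\frac1{25}$, and explain that this is the limit of the usual Strichartz method even for local existence. Higher dimensional versions \cite{Yang} and the recent decay estimates of \cite{JL} also stay a fixed distance above the Hardy constant.

At the Hardy constant itself, the form domain was studied by V\'azquez--Zuazua \cite{VZ}. Energy subcritical nonlinearities were treated by Suzuki \cite{Suz} and Mukherjee--Nam--Nguyen \cite{MNN}. Mizutani \cite{Miz} showed that the endpoint Strichartz estimate fails for the radial part and holds for the nonradial part. We know of no earlier wellposedness result for \eqref{eq:NLS}, even for small data and short times.

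Several of our tools have a history. The multiplier in Lemma~\ref{lem:res}(i) is from \cite{BPST}, and the comparison with the free retarded integral is in the spirit of \cite{BPST,BM}. Trading space derivatives for time derivatives goes back to Kato \cite{Kato} and Pecher \cite{Pec}. Uniqueness under an energy inequality appears in Struwe \cite{Str}. Section~\ref{sec:global} combines the counting of concentrations in \cite{Bou}, the orthogonal frames of Bahouri--G\'erard \cite{BG}, and the minimal solution method of Kenig--Merle \cite{KM}. The use of the free equation far from the pole, and of the virial and the local mass near it, follows \cite{KMVZZ}.

Section~\ref{sec:prelim} describes the energy space and the free waves. Theorem~\ref{thm:ret} is proved in Section~\ref{sec:ret}, and the local theory in Section~\ref{sec:local}. Section~\ref{sec:scatter} gives a scattering criterion. Theorems~\ref{thm:main} and~\ref{thm:stab} are proved in Section~\ref{sec:global}. Appendix~\ref{sec:app} constructs weak solutions and justifies the virial identity.

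\section{Linear preliminaries}\label{sec:prelim}

\subsection{The energy space}

Write $x=e^s\omega$ and $f=r^{-(d-2)/2}w(s,\omega)$. Integrals and derivatives of $w$ refer to the cylinder $\R\times\mathbb S^{d-1}$. Then
\begin{equation}\label{eq:cyl}
 Q(f)=\int|\nabla w|^2,\quad P(f)=\int|w|^q,\quad \bigl\||x|^{-1}f\bigr\|_2^2=\int|w|^2,\quad Hf=-r^{-(d+2)/2}\Delta w.
\end{equation}
The space $X$ is reflexive. Its bounded sets are precompact in $L^2_{\rm loc}(\R^d)$, by Rellich's theorem away from the pole and H\"older's inequality near it. Lower semicontinuity of $Q$ and $P$, with uniform convexity, gives
\begin{equation}\label{eq:strong}
 f_n\rightharpoonup f\text{ in }X,\quad\limsup E(f_n)\le E(f)\qquad\Longrightarrow\qquad f_n\to f\text{ in }X.
\end{equation}
Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\chi_k=\chi(s/k)$ for $k\ge1$.

\begin{lemma}[Logarithmic cutoffs]\label{lem:cut}
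If $f\in X$, then $\|\chi_kf\|_X\lesssim\|f\|_X$, $\chi_kf\to f$ in $X$, and
\[
 \bigl\||x|[H,\chi_k]f\bigr\|_2\lesssim k^{-1}\|f\|_X,\qquad
 \int\bigl|[H,\chi_k]f\bigr||f|\,dx\lesssim k^{-1+1/d}\|f\|_X^2.
\]
The space $C_c^\infty(\Rp)$ is dense in $X$, and $\|f\|_2^2\lesssim\|f\|_X\|f\|_{X^*}$.
\end{lemma}

\begin{proof}
We have $[H,\chi_k]f=-r^{-(d+2)/2}(2\chi_k'w_s+\chi_k''w)$, and $\|w\|_{L^2(|s|\le2k)}\lesssim k^{1/d}\|w\|_q$ by H\"older's inequality. These two facts give the assertions about $\chi_kf$. Density follows by mollifying $\chi_kf$. Finally, $\int\chi_k|f|^2=\langle f,\chi_kf\rangle\lesssim\|f\|_{X^*}\|f\|_X$.
\end{proof}

Write $\delta_hu(t)=u(t+h)-u(t)$. A weak solution that is bounded in $X$ has $\partial_tu\in L^\infty X^*$. The lemma therefore gives
\begin{equation}\label{eq:holder}
 \|\delta_hu(t)\|_2\le Ch^{1/2},\qquad C=C\bigl(\sup\nolimits_t\|u(t)\|_X\bigr).
\end{equation}
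The next lemma is a variant of an argument of Lieb \cite{Lieb}.

\begin{lemma}[Concentration]\label{lem:conc}
Let $\|f\|_X\le A$ and $|\{|f|^p>\sigma\}|>(\eta/\sigma)^{d/2}$ for some $\eta,\sigma>0$. Put $\lambda=\sigma^{-1/2}$. There is $x_0$ such that $\int_{B(x_0,\lambda)}|f|^2\ge c(A,\eta)\lambda^2$.
\end{lemma}

\begin{proof}
By scaling, $\sigma=1$. Let $\zeta$ be a smooth cutoff that vanishes near $0$ and equals one outside a ball of measure $\eta^{d/2}/2$. Put $\varphi=\zeta(|f|-\frac12)_+$. Where $\varphi\ne0$ we have $|f|^2\lesssim|f|^q$ and $|\nabla f|\le|\nabla_*f|+C|f|$. Hence $\|\varphi\|_{H^1}\le C(A,\eta)$. Also $\varphi\ge\frac12$ on a set of measure at least $\eta^{d/2}/2$. The claim follows from
\[
 \int|\varphi|^{2+4/d}\lesssim\sup_{x_0}\|\varphi\|_{L^2(B(x_0,1))}^{4/d}\|\varphi\|_{H^1}^2,
\]
which is the Gagliardo--Nirenberg inequality summed over a covering by unit balls.
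\end{proof}

\subsection{Free waves}

We use the endpoint estimate of Keel--Tao \cite{KT} in its Lorentz form. If $i\partial_tZ=-\Delta Z+g$ on $J=[t_1,t_2]$, then
\begin{equation}\label{eq:KT}
 \|Z\|_{L^\infty(J;L^2)}+\|Z\|_{L^2(J;L^{q,2})}\lesssim\|Z(t_1)\|_2+\|g\|_{\mathcal N(J)}.
\end{equation}
Multiplication by $|x|^{-1}$ maps $L^{q,2}$ to $L^2$, and $L^2$ to $L^{q',2}$. Also $L^{q'}\subset L^{q',2}$.

Let $\mathcal T$ be the set of functions $\psi$ with $\widehat\psi\in C_c^\infty(\Rp)$. It is dense in $L^2$ and in $\dot H^1$, hence in $X$. Write $V_y=V(\cdot-y)$.

\begin{lemma}[Free waves and the potential]\label{lem:free}
Let $\psi\in\mathcal T$ and $\Psi=e^{it\Delta}\psi$. For $|t|\ge1$ and all $y\in\R^d$,
\begin{equation}\label{eq:free}
 \|\Psi(t)\|_q+\|V_y\Psi(t)\|_{q'}\le C_\psi|t|^{-1},\qquad \|V_y\Psi(t)\|_{L^2+L^{q'}}\le C_\psi|t|^{-3/2}.
\end{equation}
Moreover, $\|V_y\psi\|_{q'}\to0$ as $|y|\to\infty$, and $e^{-it\Delta}e^{-itH}$ converges strongly in $L^2$ as $t\to\infty$.
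\end{lemma}

\begin{proof}
Recall that $\|\Psi\|_m\lesssim|t|^{-d(1/2-1/m)}$ for $2\le m\le\infty$. We also have
\[
 \|V\|_{L^{q'}(|x|<R)}\sim R^{(d-2)/2},\qquad \|V\|_{L^d(|x|>R)}\sim R^{-1}.
\]
Splitting $V_y$ at $R=|t|$ gives the first estimate, and splitting at $R=|y|/2$ gives the limit in $y$. For the second estimate, split at $R=1$ and use $V\in L^{2d/3}(|x|>1)$.

On spherical harmonics of degree $l$, the substitution in \eqref{eq:cyl} turns $H$ and $-\Delta$ into $L_\mu=-\partial_r^2-r^{-1}\partial_r+\mu^2r^{-2}$. The orders are $\mu=\sqrt{l(l+d-2)}$ and $\mu'=l+\frac{d-2}2$, respectively. For $\mu\ge0$ and $t>0$, Weber's formula gives
\[
 e^{-itL_\mu}=e^{-i\pi\mu/2}\,e^{ir^2/4t}D(t)\mathcal H_\mu e^{ir^2/4t};
\]
see \cite[Appendix A]{DO}. Here $\mathcal H_\mu$ is the Hankel transform and $D(t)$ is a unitary dilation independent of $\mu$. Thus $e^{itL_{\mu'}}e^{-itL_\mu}$ converges strongly to $e^{i\pi(\mu'-\mu)/2}\mathcal H_{\mu'}\mathcal H_\mu$. Now sum over $l$.
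\end{proof}

\begin{theorem}[The equation without potential \cite{CKSTT,RV,Vis}]\label{thm:euclid}
For $d\ge3$ and each datum in $\dot H^1$, the equation
\begin{equation}\label{eq:NLS0}
 i\partial_tU=-\Delta U+F(U)
\end{equation}
has a solution $U\in C(\R;\dot H^1)$ with constant energy $\frac12\|\nabla U\|_2^2+\frac1qP(U)$. The limits of $e^{-it\Delta}U(t)$ as $t\to\pm\infty$ exist in $\dot H^1$.
\end{theorem}

In particular $\|U(t)\|_q\to0$, and the energy equals $\frac12\|\nabla U_\pm\|_2^2$, where $U_\pm$ are the two limits.

\section{The retarded estimate}\label{sec:ret}

We begin with the stationary problem. Write $R(\zeta)=(H-\zeta)^{-1}$.

\begin{lemma}[Channel resolvents]\label{lem:res}
Let $f\in C_c^\infty(\Rp)$.
\begin{enumerate}
\item[(i)] If all spherical means of $f$ vanish, then $\||x|^{-1}R(\zeta)f\|_2\le\||x|f\|_2$ for $\zeta\notin\R$.
\item[(ii)] If $f$ is radial, $\lambda\in\R\setminus\{0\}$ and $M\ge1$, then
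\[
 M\im\langle R(\lambda+i0)f,f\rangle-\re\langle R(\lambda+i0)f,f\rangle\le C_M\bigl\||x|f\bigr\|_2^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In degree $l\ge1$, multiplication by $r^{(d-1)/2}$ reduces the problem to
\[
 -y''+cr^{-2}y-k^2y=f\quad\text{in }L^2(dr),
\]
where $c=l(l+d-2)-\frac14>1$, $k^2=\zeta$ and $\kappa=\im k>0$. The function $v=e^{-ikr}y$ solves $-v''-2ikv'+cr^{-2}v=e^{-ikr}f$. Multiply by $2re^{-2\kappa r}\overline{v'}$, take real parts and integrate. The boundary terms vanish, since $y$ decays exponentially at infinity and $|y|+r|y'|=O(r^{3/2})$ at zero. We get
\[
 \int_0^\infty e^{-2\kappa r}(1+2\kappa r)\Bigl(|v'|^2+c\frac{|v|^2}{r^2}\Bigr)dr\le2\|rf\|_2\|e^{-\kappa r}v'\|_2.
\]
Since $|y|=e^{-\kappa r}|v|$, this gives $c\|y/r\|_2^2\le\|rf\|_2^2$. Sum over the spherical harmonics.

(ii) For $\lambda<0$ the resolvent is positive and there is nothing to prove. By scaling we may take $\lambda=1$. Write $f=r^{-(d+2)/2}\gamma(s)$, and omit the common factor $|\mathbb S^{d-1}|$. Then $\||x|f\|_2$ equals $\|\gamma\|:=\|\gamma\|_{L^2(ds)}$. In the variable $s$, the resolvent at $\zeta=k^2$ has kernel
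\begin{equation}\label{eq:kernel}
 \frac{i\pi}2J_0\bigl(ke^{\min(s,s')}\bigr)H_0^{(1)}\bigl(ke^{\max(s,s')}\bigr).
\end{equation}
Put $j(s)=J_0(e^s)$, $n(s)=Y_0(e^s)$ and $\Gamma(s)=\int_{-\infty}^sj\gamma$. Then
\[
 \im\langle R(1+i0)f,f\rangle=\frac\pi2|\Gamma(\infty)|^2,\qquad
 \re\langle R(1+i0)f,f\rangle=-\pi\re\int_\R n\,\overline\gamma\,\Gamma\,ds.
\]
For $s\le0$ we have $0<j\le1$, and the Wronskian identity reads $(n/j)'=2/(\pi j^2)$. Since $\gamma=\Gamma'/j$, integration by parts gives
\[
 -\pi\re\int_{-\infty}^0n\,\overline\gamma\,\Gamma\,ds=\int_{-\infty}^0\frac{|\Gamma|^2}{j^2}\,ds-\frac{\pi n(0)}{2j(0)}|\Gamma(0)|^2.
\]
For $s\ge0$ we have $|j|+|n|\lesssim e^{-s/2}$, and so $|\Gamma(s)|\le|\Gamma(0)|+C\|\gamma\|$. Therefore
\begin{gather*}
 \re\langle R(1+i0)f,f\rangle\ge\int_{-\infty}^0|\Gamma|^2ds-C|\Gamma(0)|^2-C\|\gamma\|^2,\\
 \im\langle R(1+i0)f,f\rangle\le C|\Gamma(0)|^2+C\|\gamma\|^2.
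\end{gather*}
Finally, $|\Gamma(0)|\le|\Gamma(s)|+L^{1/2}\|\gamma\|$ for $-L\le s\le0$. Squaring and integrating in $s$, we find
\[
 \int_{-L}^0|\Gamma|^2ds\ge\frac L2|\Gamma(0)|^2-L^2\|\gamma\|^2.
\]
The choice $L=2C(M+1)$ proves (ii).
\end{proof}

\begin{proposition}[Weighted sources]\label{prop:weighted}
Let $G\in L^2(\R\times\R^d)$ have compact support in $\R\times(\Rp)$. Put $Z(t)=-i\int_{-\infty}^te^{-i(t-\tau)H}G(\tau)\,d\tau$. For every $M\ge1$,
\begin{equation}\label{eq:weighted}
 \re\int_\R\langle G,Z\rangle\,dt+M\Bigl\|\int_\R e^{itH}G\,dt\Bigr\|_2^2\le C_M\bigl\||x|G\bigr\|_{L^2_{t,x}}^2.
\end{equation}
\end{proposition}

\begin{proof}
The left side is continuous in $G\in L^1L^2$, so we may assume that $G$ is smooth. Let $\widehat G(\lambda)=\int e^{it\lambda}G\,dt$. Insert the factor $e^{-\varepsilon(t-\tau)}$ in the definition of $Z$ and use Plancherel's theorem. This gives
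\[
 \int\langle Z,G\rangle\,dt=-\frac1{2\pi}\lim_{\varepsilon\downarrow0}\int\langle R(\lambda+i\varepsilon)\widehat G,\widehat G\rangle\,d\lambda.
\]
Integrating $\partial_t\|Z\|_2^2$, we also find $\|\int e^{itH}G\,dt\|_2^2=-2\im\int\langle Z,G\rangle\,dt$. Hence the left side of \eqref{eq:weighted} equals
\[
 \frac1{2\pi}\lim_{\varepsilon\downarrow0}\int(2M\im-\re)\langle R(\lambda+i\varepsilon)\widehat G,\widehat G\rangle\,d\lambda.
\]
This expression splits into a radial and a nonradial part. Lemma~\ref{lem:res}(i) bounds the nonradial part. On the support of $G$, the kernel \eqref{eq:kernel} is $O(1+|\log|\lambda||)$ uniformly in $\varepsilon\le1$, and $\widehat G$ decays rapidly in $\lambda$. So in the radial part we may pass to the limit under the integral and apply Lemma~\ref{lem:res}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ret}]
Write $A(z)=\|z(t_2)-e^{-i(t_2-t_1)H}z(t_1)\|_2$.

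\emph{Step 1: weighted sources.} Let $z\in L^\infty(J;H^1)\cap C(J;L^2)$ solve $i\partial_tz=Hz+G$ away from the pole, with $|x|G\in L^2_{t,x}$. We claim that
\begin{equation}\label{eq:step1}
 \re\int_J\langle G,z\rangle\,dt+MA(z)^2\le\frac1M\|z(t_1)\|_2^2+C_M\bigl\||x|G\bigr\|_{L^2_{t,x}}^2.
\end{equation}
Suppose first that $z$ and $G$ are supported in a compact subset of $\Rp$. Duhamel's formula gives $z=e^{-i(t-t_1)H}z(t_1)+Z$, where $Z$ is the retarded integral of $\mathbf 1_JG$. Thus $A(z)=\|\int_Je^{itH}G\,dt\|_2$, and \eqref{eq:weighted} with $2M$ in place of $M$ yields
\[
 \re\int_J\langle G,z\rangle\,dt\le A(z)\|z(t_1)\|_2-2MA(z)^2+C_M\bigl\||x|G\bigr\|_{L^2_{t,x}}^2.
\]
This implies \eqref{eq:step1}.

In general, apply this to $\chi_kz$, whose source is $\chi_kG-[H,\chi_k]z$. By Lemma~\ref{lem:cut}, this source tends to $G$ in $|x|^{-1}L^2_{t,x}$. By Hardy's inequality, $\chi_kz\to z$ in $|x|L^2_{t,x}$. So every term passes to the limit.

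\emph{Step 2: approximation.} Now let $z,g$ be as in the theorem. The function $\chi_kz$ has source $g_k=\chi_kg-[H,\chi_k]z$. Lemma~\ref{lem:cut} shows that $g_k\to g$ in $L^2L^{q',2}$ and that $\int_J\langle g_k,\chi_kz\rangle\to\int_J\langle g,z\rangle$. We may therefore assume that $z$ and $g$ are supported in a compact subset of $\Rp$.

Next let $\rho_\varepsilon$ be a mollifier in $x$. The function $\rho_\varepsilon*z$ has source
\[
 \rho_\varepsilon*g+\rho_\varepsilon*(Vz)-V(\rho_\varepsilon*z).
\]
This tends to $g$ in $L^2L^{q'}$, while $\rho_\varepsilon*z\to z$ in $L^2L^q$. So we may also assume that $z,g\in L^\infty(J;H^1)$.

\emph{Step 3: the free retarded integral.} Let $Z_0\in C(J;H^1)$ solve $i\partial_tZ_0=-\Delta Z_0+g$ with $Z_0(t_1)=0$. Then $z_1=z-Z_0$ solves
\[
 i\partial_tz_1=Hz_1+G,\qquad G=VZ_0.
\]
Put $N=\|g\|_{\mathcal N(J)}$. By \eqref{eq:KT},
\[
 \|Z_0\|_{L^\infty L^2}+\|Z_0\|_{L^2L^{q,2}}+\bigl\||x|G\bigr\|_{L^2_{t,x}}\lesssim N.
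\]
The two equations give $\partial_t\langle iZ_0,z_1\rangle=\langle g,z_1\rangle-\langle G,z_1\rangle-\langle G,Z_0\rangle$. Consequently
\[
 \int_J\langle g,z\rangle=\int_J\langle G,z_1\rangle+\int_J\langle g+G,Z_0\rangle+\langle iZ_0(t_2),z_1(t_2)\rangle.
\]
The last two terms are bounded by $CN(N+\|z(t_1)\|_2+A(z_1))$. Also $A(z)\le A(z_1)+CN$. Apply \eqref{eq:step1} to $z_1$ with $4M$ in place of $M$, and use Young's inequality. This proves \eqref{eq:ret}.
\end{proof}

With $-\Delta$ and $\dot H^1$ in place of $H$ and $X$, estimate \eqref{eq:ret} is an immediate consequence of \eqref{eq:KT}.

\section{Regular intervals and local theory}\label{sec:local}

The small constant $\eta=\eta(d)$ in the next definition is fixed in Proposition~\ref{prop:Lip}.

\begin{definition}[Regular interval]
An interval $I$ is \emph{regular} for $u$ if
\[
 |\{x:|u(t,x)|^p>\sigma\}|\le(\eta/\sigma)^{d/2}\qquad\text{for all }t\in I\text{ and }\sigma>\eta/|I|,
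\]
where $\eta/|I|=0$ if $I$ is unbounded. We denote by $\nn(u,I)$ the least number of consecutive regular intervals whose union is $I$.
\end{definition}

This notion is scale invariant, and it passes to subintervals. By Fatou's lemma it also passes to the closure of $I$, for a weak solution defined there. The measure in the definition is at most $\sigma^{-d/2}\int_{|u|^p>\sigma}|u|^q$. Two facts follow.
\begin{itemize}
\item If $u$ is continuous in $L^q$ at $t_0$, then some neighborhood of $t_0$ is regular.
\item If $u(I)$ lies in a compact set $\mathcal K\subset L^q$ and $|I|\le c(\mathcal K)$, then $I$ is regular.
\end{itemize}

\begin{proposition}[Lipschitz estimate]\label{prop:Lip}
If $\eta$ is small enough, the following holds. Let $u,v$ be weak solutions on an interval $I$ that is regular for both. Put $z=u-v$ and $\mathcal V=\max(|u|^p,|v|^p)$, and assume $z(t_0)\in L^2$ for some $t_0\in I$. Then
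\begin{equation}\label{eq:Lip}
 \sup_I\|z\|_2^2+\iint_{I\times\R^d}\mathcal V|z|^2\le C_d\|z(t_0)\|_2^2.
\end{equation}
The same is true for weak solutions of \eqref{eq:NLS0} with values in $\dot H^1$.
\end{proposition}

\begin{proof}
By time reversal it suffices to consider $J=[t_0,t]\subset I$. By \eqref{eq:holder}, $z\in C(J;L^2)$. So $m=\sup_J\|z\|_2$ and $D=\iint_{J\times\R^d}\mathcal V|z|^2$ are finite. The source $g=F(u)-F(v)$ satisfies the elementary inequalities
\begin{equation}\label{eq:mono}
 |g|\le C\mathcal V|z|,\qquad \re g\overline z\ge c\mathcal V|z|^2.
\end{equation}
Let $\Omega=\{\mathcal V>\eta/|I|\}$. Regularity gives $\|\mathbf 1_\Omega\mathcal V^{1/2}\|_{L^{d,\infty}}\lesssim\eta^{1/2}$ at each time. Hence
\[
 \|\mathbf 1_\Omega g\|_{L^2(J;L^{q',2})}^2\lesssim\eta D,\qquad \|\mathbf 1_{\Omega^c}g\|_{L^1(J;L^2)}\lesssim\eta m.
\]
Apply \eqref{eq:ret} with $M=1$ on every interval $[t_0,t']\subset J$, and use \eqref{eq:mono}. We obtain
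\[
 D+m^2\le C\|z(t_0)\|_2^2+C\eta(D+m^2).
\]
Fix $\eta$ so that $C\eta\le\frac12$. The proof for \eqref{eq:NLS0} is identical.
\end{proof}

By H\"older's inequality, $\|g\|_{L^2L^{q'}}^2\lesssim D\sup_t\|\mathcal V\|_{d/2}$. We apply this to $v=u(\cdot+h)$. Suppose that $u$ has energy at most $E_0$ on $I$ and that $\nn(u,I)\le n$. Then $I_h=I\cap(I-h)$ is a union of at most $2n$ intervals that are regular for both $u$ and $v$. Iterating \eqref{eq:Lip} and using \eqref{eq:holder}, we get
\begin{equation}\label{eq:diff}
 \sup_{I_h}\|\delta_hu\|_2+\|\delta_hF(u)\|_{L^2(I_h;L^{q'})}\le C\inf_{I_h}\|\delta_hu\|_2\le C'h^{1/2},
\end{equation}
with constants depending only on $n$ and $E_0$.

Lemma~\ref{lem:weak} in the appendix provides, for every $u_0\in X$, a global weak solution with energy at most $E(u_0)$ at all times.

\begin{proposition}[Local theory]\label{prop:local}
\leavevmode
\begin{enumerate}
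\item[(i)] On a regular interval, a weak solution is continuous in $X$ and has constant energy.
\item[(ii)] For $u_0\in X$ there are an interval $I=(T_-,T_+)\ni0$ and a solution $u\in C(I;X)$ with $u(0)=u_0$ and constant energy. Any weak solution with datum $u_0$ that is continuous, or has energy at most $E(u_0)$, agrees with $u$ where both are defined.
\item[(iii)] If $T_+<\infty$, then $\nn(u,[0,T_+))=\infty$, and similarly for $T_-$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $t_0$ belong to the regular interval. Let $\widetilde u$ be the weak solution of Lemma~\ref{lem:weak} issuing from $u(t_0)$ at time $t_0$. By \eqref{eq:strong}, $\widetilde u$ is continuous at $t_0$. So a neighborhood of $t_0$ is regular for $\widetilde u$, and $u=\widetilde u$ near $t_0$ by Proposition~\ref{prop:Lip}. Thus $u$ is continuous at $t_0$, and $E(u(t))$ has a local maximum there. A continuous function with a local maximum at every point of an interval is constant.

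(ii) Let $u$ be the weak solution of Lemma~\ref{lem:weak}. At any time where $E(u(t))=E(u_0)$, it is continuous by \eqref{eq:strong}. By (i), the set of such times is open. Let $I$ be the component that contains $0$.

A continuous solution $v$ has constant energy by (i), so in both cases $E(v(t))\le E(u_0)$. The set of times in $I$ where $v=u$ is closed, by weak continuity. At such a time $v$ is continuous by \eqref{eq:strong}. Proposition~\ref{prop:Lip} then shows that the set is open.

(iii) If $[T,T_+)$ were regular, then so would be $[T,T_+]$. By (i) we would have $E(u(T_+))=E(u_0)$, contrary to the choice of $I$.
\end{proof}

We call $u|_I$ the \emph{maximal solution}. It is \emph{forward exceptional} if $\nn(u,[0,T_+))=\infty$, and \emph{backward exceptional} if $\nn(u,(T_-,0])=\infty$.

\begin{lemma}[Weak limits]\label{lem:limits}
Let $v_n$ be global weak solutions of \eqref{eq:NLS} with the pole moved to $y_n$, and with uniformly bounded energies. Assume that $y_n\equiv0$ or that $|y_n|\to\infty$. Along a subsequence, $v_n$ converges to a global weak solution $U$ of \eqref{eq:NLS} in the first case, and of \eqref{eq:NLS0} in the second.

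More precisely, if $t_n\to t$, then $v_n(t_n)\to U(t)$ in $L^2_{\rm loc}$ and weakly in $L^q$. In the first case the convergence is also weak in $X$. A limit of intervals that are regular for $v_n$ is regular for $U$.
\end{lemma}

\begin{proof}
Local compactness, \eqref{eq:holder} and the Arzel\`a--Ascoli theorem give the convergence. It implies $F(v_n)\to F(U)$ in $L^1_{\rm loc}$. In the second case $V_{y_n}\to0$ locally uniformly, and $\nabla U(t)$ is the weak limit of the translated $\nabla_*v_n(t)$. So $U$ is bounded in $\dot H^1$. The last assertion follows from Fatou's lemma.
\end{proof}

\section{A scattering criterion}\label{sec:scatter}

For a solution $v$ and $\psi\in\mathcal T$, put
\[
 \ell_v(t,\psi)=\langle v(t),e^{it\Delta}\psi\rangle.
\]
The derivative of $\ell_v$ is $O(|t|^{-1})$, which just fails to be integrable. A time difference recovers the missing decay.

\begin{lemma}[Weak Cook estimate]\label{lem:cook}
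Let $v$ solve \eqref{eq:NLS} on $I=[t_1,t_2]$, with the pole at any point $y$. Assume that its energy is at most $E_0$, that $\nn(v,I)\le n$, and that $\operatorname{dist}(0,I)\ge T\ge1$. Then
\[
 |\ell_v(t_2,\psi)-\ell_v(t_1,\psi)|\le C(n,E_0,\psi)T^{-1/2}.
\]
\end{lemma}

\begin{proof}
By the equation and \eqref{eq:free},
\begin{equation}\label{eq:ellprime}
 \partial_t\ell_v(t,\psi)=-i\langle V_yv+F(v),e^{it\Delta}\psi\rangle=O(|t|^{-1}).
\end{equation}
Choose $h=h(\psi)>0$ so small that $\psi=(e^{-ih\Delta}-1)\psi_1$ with $\psi_1\in\mathcal T$. If $|I|\le h$, then \eqref{eq:ellprime} suffices. Otherwise put $b(t)=\langle\delta_hv(t),e^{it\Delta}\psi_1\rangle$ for $t\in I_h$. By \eqref{eq:ellprime},
\begin{equation}\label{eq:b}
 b(t)=\ell_v(t+h,e^{-ih\Delta}\psi_1)-\ell_v(t,\psi_1)=\ell_v(t,\psi)+O(T^{-1}).
\end{equation}
The function $\delta_hv$ is bounded in $L^2\cap L^q$. Hence \eqref{eq:free} gives
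\[
 |b'(t)|\lesssim|t|^{-3/2}+|t|^{-1}\|\delta_hF(v)(t)\|_{q'}.
\]
By \eqref{eq:diff} and the Cauchy--Schwarz inequality, the integral of the right side over $I_h$ is $O(T^{-1/2})$. The remaining interval $[t_2-h,t_2]$ is handled by \eqref{eq:ellprime}.
\end{proof}

\begin{proposition}[Scattering]\label{prop:scatter}
Let $u$ be a maximal solution that is not forward exceptional. Then $T_+=\infty$, and there is $u_+\in\dot H^1$ for which \eqref{eq:scatter} holds as $t\to\infty$. Moreover, $\|u(t)\|_q\to0$ and $\ell_u(t,\psi)\to\langle u_+,\psi\rangle$ for every $\psi\in\mathcal T$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:local} gives $T_+=\infty$. Write $E=E(u(0))$.

\emph{Step 1: the final state.} By Lemma~\ref{lem:cook}, $\ell_u(t,\psi)$ has a limit for every $\psi\in\mathcal T$. By \eqref{eq:free},
\begin{equation}\label{eq:Qell}
 Q(u(t),e^{it\Delta}\psi)=\ell_u(t,-\Delta\psi)+o(1),\qquad Q(e^{it\Delta}\psi)=\|\nabla\psi\|_2^2+o(1).
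\end{equation}
Since $-\Delta$ is a bijection of $\mathcal T$, the limit of $\ell_u(t,\psi)$ equals $\langle u_+,\psi\rangle$ for some $u_+\in\dot H^1$, and
\begin{equation}\label{eq:upper}
 \|\nabla u_+\|_2^2\le\liminf_{t\to\infty}Q(u(t))\le2E.
\end{equation}

\emph{Step 2: time differences scatter strongly.} Fix $h>0$ and apply \eqref{eq:ret} to $z=\delta_hu$ and $g=\delta_hF(u)$. By \eqref{eq:mono}, the first term can be dropped. For $0\le t_1<t_2$ we get
\[
 M\|e^{it_2H}z(t_2)-e^{it_1H}z(t_1)\|_2^2\le CM^{-1}h+C_M\|g\|_{L^2([t_1,\infty);L^{q'})}^2.
\]
Let $t_1\to\infty$, using \eqref{eq:diff}, and then let $M\to\infty$. This shows that $e^{itH}z(t)$ converges in $L^2$. By Lemma~\ref{lem:free}, so does $e^{-it\Delta}z(t)$. The first equality in \eqref{eq:b} identifies the limit as $(e^{ih\Delta}-1)u_+$. In particular,
\begin{equation}\label{eq:difflim}
 \|\delta_hu(t)\|_2\longrightarrow\|(e^{ih\Delta}-1)u_+\|_2\qquad(t\to\infty).
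\end{equation}

\emph{Step 3: summation in $h$.} Fix a real $\vartheta\in C_c^\infty((1,2))$ with $\int\vartheta^2=1$, and put $\vartheta_T(t)=\vartheta(t/T)$. For $\varphi\in C_c^\infty(\Rp)$, let
\[
 z=u-u(0)+\varphi,\qquad Z=\vartheta_Tz,\qquad
 B_T=\int_0^T\!\!\int\vartheta_T(t)^2\|\delta_hu(t)\|_2^2\,dt\,\frac{dh}{h^2}.
\]
We use the half derivative in time
\[
 [Z]^2=\bigl\||\partial_t|^{1/2}Z\bigr\|_{L^2_{t,x}}^2=\frac1\pi\int_0^\infty\|\delta_hZ\|_{L^2_{t,x}}^2\frac{dh}{h^2}.
\]
For $h\le T$ we write $\delta_hZ=\vartheta_T\delta_hu+(\delta_h\vartheta_T)z(\cdot+h)$. For $h>T$ we use $\|\delta_hZ\|\le2\|Z\|$. This gives
\begin{equation}\label{eq:ZB}
 \bigl|\pi^{1/2}[Z]-B_T^{1/2}\bigr|\le C\sup_{0\le t\le3T}\|z(t)\|_2.
\end{equation}

First take $\varphi=0$, and let $Z^\sharp$ be the Hilbert transform of $Z$ in time. Then $[Z]^2=|\int\langle\partial_tZ,Z^\sharp\rangle dt|$, as one checks after mollifying in time. Here
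\[
 \partial_tZ=\vartheta_T'z-i\vartheta_T(Hu+F(u)).
\]
The Hilbert transform commutes with $\nabla_*$ and is bounded on $L^2_{t,x}$ and on $L^q_{t,x}$. The energy bound and \eqref{eq:holder} therefore give $[Z]^2\le CT$. By \eqref{eq:ZB}, $B_T\le CT$.

Put $\omega(h)=\sup_{t\ge0}\|\delta_hu(t)\|_2$. By \eqref{eq:diff}, $\omega(h)\le C\|\delta_hu(t)\|_2$ for every $t\ge0$. Dividing $B_T$ by $T$ and letting $T\to\infty$, we obtain
\begin{equation}\label{eq:omega}
 \int_0^\infty\omega(h)^2\frac{dh}{h^2}<\infty.
\end{equation}
We have $\omega(h)\le\omega(h')+\omega(h-h')$. Averaging over $h/3\le h'\le2h/3$ shows that $\omega(h)=o(h^{1/2})$ as $h\to\infty$.

\emph{Step 4: no energy is lost.} Now let $\varphi$ be arbitrary but fixed. By Step 3, the right side of \eqref{eq:ZB} is $o(T^{1/2})$. By \eqref{eq:difflim}, \eqref{eq:omega} and dominated convergence,
\[
 \lim_{T\to\infty}\frac{[Z]^2}T=\frac1\pi\int_0^\infty\|(e^{ih\Delta}-1)u_+\|_2^2\frac{dh}{h^2}=\|\nabla u_+\|_2^2.
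\]
On the other hand, the equation gives
\[
 \re\langle i\partial_tz,z\rangle\ge Q(u)+P(u)-C\|u(0)-\varphi\|_X\ge2E-C\|u(0)-\varphi\|_X,
\]
where $C$ depends only on $E$. Also
\[
 \int\vartheta_T^2\re\langle i\partial_tz,z\rangle\,dt=\re\int\langle i\partial_tZ,Z\rangle\,dt\le[Z]^2.
\]
Let $T\to\infty$, and then let $\varphi\to u(0)$ in $X$. We obtain $2E\le\|\nabla u_+\|_2^2$.

Together with \eqref{eq:upper}, this shows that $Q(u(t))\to2E=\|\nabla u_+\|_2^2$ and $P(u(t))\to0$. By \eqref{eq:Qell},
\[
 Q(u(t)-e^{it\Delta}\psi)\longrightarrow\|\nabla(u_+-\psi)\|_2^2\qquad(\psi\in\mathcal T).
\]
Letting $\psi\to u_+$ in $\dot H^1$ proves \eqref{eq:scatter}.
\end{proof}

\section{Compactness, rigidity, and the main theorems}\label{sec:global}

Let $E_c\in[0,\infty]$ be the infimum of the energies of exceptional solutions. By time reversal, it does not matter which time direction we use. We shall prove that there are no such solutions.

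\subsection{Extraction of profiles}

For a maximal solution $u$, define $T_0=0$ and
\[
 T_k=\sup\{T<T_+:[T_{k-1},T]\text{ is regular}\},
\]
as long as $T_{k-1}<T_+$. These points increase strictly. If $\nn(u,[0,T_+))>k$, then $T_k<T_+$. In that case $[T_{k-1},T_k]$ is regular, while $[T_{k-2},T_k]$ is not. Since regularity passes to subintervals, induction on $k$ shows that $\nn(u,[0,T_k])=k$. The same construction applies to negative times.

\begin{proposition}[Profiles]\label{prop:profiles}
Let $u_n$ be maximal solutions with $E(u_n)\to E_0<\infty$. Assume that $\nn(u_n,[0,T_{+,n}))$ and $\nn(u_n,(T_{-,n},0])$ both tend to infinity, the value $\infty$ being allowed.
\begin{enumerate}
\item[(i)] There is an exceptional solution with energy at most $E_0$.
\item[(ii)] If $E_0=E_c$, then there are $\lambda_n>0$ such that $\lambda_n^{(d-2)/2}u_n(0,\lambda_n\cdot)$ converges in $X$ along a subsequence. The solution whose datum is the limit is exceptional in both time directions.
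\end{enumerate}
\end{proposition}

\begin{proof}
We pass to subsequences freely, by a diagonal argument. By Proposition~\ref{prop:local}, each $u_n$ extends to a global weak solution with energy at most $E(u_n)$.

\emph{Step 1: frames.} Keeping every second point of the above partitions, we obtain points $S_n^k$, $k\in\mathbb Z$, with $S_n^0=0$. For each $k$ they are defined when $n$ is large. The interval $I_n^k=[S_n^{k-1},S_n^k]$ is a union of two regular intervals, but it is not regular. By Lemma~\ref{lem:conc}, there is a \emph{frame} $(t_n^k,x_n^k,\lambda_n^k)$ such that
\begin{equation}\label{eq:bubble}
 t_n^k\in I_n^k,\qquad \eta(\lambda_n^k)^2\le|I_n^k|,\qquad \int_{B(x_n^k,\lambda_n^k)}|u_n(t_n^k)|^2\ge c(\lambda_n^k)^2.
\end{equation}
The constant $c>0$ does not depend on $k$ or $n$. We may assume that, for each pair $j,k$, the quantity
\[
 \frac{\lambda_n^j}{\lambda_n^k}+\frac{\lambda_n^k}{\lambda_n^j}+\frac{|t_n^j-t_n^k|+|x_n^j-x_n^k|^2}{\lambda_n^j\lambda_n^k}
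\]
either is bounded or tends to infinity. Boundedness is an equivalence relation on the indices.

In each class choose one frame $(t_n,x_n,\lambda_n)$, and put $\tau_n=t_n/\lambda_n^2$. If $\tau_n$ is bounded, replace $t_n$ by $0$. Otherwise we may assume that $\tau_n\to\pm\infty$. If $x_n/\lambda_n$ is bounded, replace $x_n$ by $0$ and call the class \emph{near}. Otherwise we may assume that $|x_n|/\lambda_n\to\infty$, and we call the class \emph{far}.

\emph{Step 2: the profile of a class.} By Lemma~\ref{lem:limits}, the functions
\[
 v_n(t,x)=\lambda_n^{(d-2)/2}u_n(t_n+\lambda_n^2t,x_n+\lambda_nx)
\]
converge to a weak solution $U$. It solves \eqref{eq:NLS} for a near class and \eqref{eq:NLS0} for a far class. Let $\theta^k\in[-\infty,\infty]$ be the limit of $(S_n^k-t_n)/\lambda_n^2$, and put
\[
 J=\R\cap\bigcup_{k\ge1}[\theta^{-k},\theta^k].
\]
Each interval in this union consists of finitely many intervals that are regular for $U$. In the near case, $U$ is therefore continuous on $J$ and is part of a maximal solution. In the far case, Proposition~\ref{prop:Lip} identifies $U$ on $J$ with a solution from Theorem~\ref{thm:euclid}. In both cases $U$ has a constant energy $\mathcal E$ on $J$.

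Each index $k$ in the class gives, by \eqref{eq:bubble} and H\"older's inequality, a time $t^k\in J$ and a ball $B^k$ of radius $\rho^k>0$ such that
\begin{equation}\label{eq:limbubble}
 \int_{B^k}|U(t^k)|^q\ge c',\qquad t^{k_3}-t^{k_1}\ge\eta(\rho^{k_2})^2\quad\text{if }k_1<k_2<k_3.
\end{equation}
In particular $\mathcal E\ge c'/q$.

Suppose that the class contains infinitely many positive indices. We claim that it is near and that $U$ is forward exceptional. Otherwise, by Theorem~\ref{thm:euclid} or Proposition~\ref{prop:scatter}, $U$ is part of a solution that is continuous in $L^q$ on a half line and tends to zero there. The first inequality in \eqref{eq:limbubble} then bounds the times $t^k$, $k>0$, from above and the radii $\rho^k$ from below. This contradicts the second inequality. The same argument applies to negative indices.

\emph{Step 3: the profiles seen at time zero.} If $t_n=0$, put $\phi=U(0)$. If $\tau_n\to\infty$, then $\nn(v_n,[-\tau_n,0])$ is bounded, so $U$ scatters as $t\to-\infty$. In this case let $\phi\in\dot H^1$ be its final state. The case $\tau_n\to-\infty$ is symmetric.

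Put $Q_\infty=Q$ if $t_n=0$ and the class is near, and $Q_\infty=\|\nabla\cdot\|_2^2$ otherwise. Then
\begin{equation}\label{eq:Eprofile}
 \mathcal E=\tfrac12Q_\infty(\phi)+\tfrac1qP(\phi)\quad\text{if }t_n=0,\qquad
 \mathcal E=\tfrac12Q_\infty(\phi)\quad\text{otherwise}.
\end{equation}
For $\psi\in\mathcal T$, define
\[
 \Phi_n(x)=\lambda_n^{-(d-2)/2}\bigl(e^{-i\tau_n\Delta}\psi\bigr)\Bigl(\frac{x-x_n}{\lambda_n}\Bigr).
\]
We claim that
\begin{equation}\label{eq:test}
 Q(u_n(0),\Phi_n)\to Q_\infty(\phi,\psi),\qquad Q(\Phi_n)\to Q_\infty(\psi).
\end{equation}
If $t_n=0$ and the class is near, this is weak convergence in $X$. In all other cases Lemma~\ref{lem:free} gives $\|V\Phi_n\|_{q'}\to0$. This proves the second limit, and it shows that
\[
 Q(u_n(0),\Phi_n)=\ell_{v_n}(-\tau_n,-\Delta\psi)+o(1).
\]
If $t_n=0$, the first limit follows at once. If $\tau_n\to\infty$, Lemma~\ref{lem:cook} lets us replace $-\tau_n$ by $-T$, with an error $O(T^{-1/2})$ uniform in $n$. Letting $n\to\infty$ and then $T\to\infty$ proves \eqref{eq:test}.

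\emph{Step 4: the energies add up.} Take finitely many distinct classes, labeled by $j$. For $j\ne j'$ we have $\langle\nabla\Phi_n^j,\nabla\Phi_n^{j'}\rangle\to0$. Indeed, the Fourier supports are eventually disjoint if the scales separate. Otherwise one uses dispersion or the Riemann--Lebesgue lemma.

We also have $\langle V\Phi_n^j,\Phi_n^{j'}\rangle\to0$. By Step 3, we need only consider two near classes with $t_n=0$. Their scales separate, and so in the variables \eqref{eq:cyl} the two functions are diverging translates of fixed $L^2$ functions.

Now expand $Q(u_n(0)-\sum_j\Phi_n^j)\ge0$, use \eqref{eq:test}, and let $\psi^j\to\phi^j$. This gives
\[
 \sum_jQ_\infty^j(\phi^j)\le\liminf Q(u_n(0)).
\]
Next consider the classes with $t_n^j=0$. Fix $R$, and remove from each ball $B(x_n^j,R\lambda_n^j)$ those balls of the family whose scale is $o(\lambda_n^j)$. The resulting sets are disjoint for large $n$, and the removed parts have vanishing relative measure. Fatou's lemma and the limit $R\to\infty$ give
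\[
 \sum_{j:\,t_n^j=0}P(\phi^j)\le\liminf P(u_n(0)).
\]
By \eqref{eq:Eprofile}, we conclude that
\begin{equation}\label{eq:sum}
 \sum_j\mathcal E^j\le E_0.
\end{equation}

\emph{Step 5: conclusion.} Since each $\mathcal E^j\ge c'/q$, there are only finitely many classes. One of them contains infinitely many positive indices. By Step 2 it is near, and its profile is forward exceptional. This proves (i).

If $E_0=E_c$, this profile has energy at least $E_c$. By \eqref{eq:sum}, its energy equals $E_c$ and there is no other class. Thus the class contains all indices, and its profile is exceptional in both directions. Since $t_n^0\le0\le t_n^1$, the sequence $\tau_n$ is bounded, and so $t_n=0$. Finally, $v_n(0)\rightharpoonup U(0)$ in $X$ and the energies converge. Hence the convergence is strong, by \eqref{eq:strong}.
\end{proof}

\subsection{Rigidity}

\begin{proposition}[No exceptional solutions]\label{prop:rigid}
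No maximal solution of \eqref{eq:NLS} is exceptional.
\end{proposition}

\begin{proof}
Suppose that $E_c<\infty$. Take forward exceptional solutions $u_n$ with $E(u_n)\to E_c$, and move the time origin of $u_n$ to its partition point $T_n$. Proposition~\ref{prop:profiles}(ii) gives a maximal solution $u:I\to X$ with energy $E_c$ that is exceptional in both directions. In particular $u\ne0$ and $E_c>0$.

Let $\lambda(t)$ be the least radius such that $\int_{|x|<\lambda(t)}|u(t)|^q=\frac12P(u(t))$. Proposition~\ref{prop:profiles}(ii) applies to $u(t_n+\cdot)$ for any sequence $t_n\in I$. The limits are nonzero, so the scales it provides are comparable to $\lambda(t_n)$. Hence the functions
\[
 f_t=\lambda(t)^{(d-2)/2}u(t,\lambda(t)\,\cdot)
\]
lie in a compact set $\mathcal K\subset X$ with $0\notin\mathcal K$.

Let $J\subset I$ be a compact interval. We show that $\nn(u,J)$ is bounded by a constant depending only on $\mathcal K$. This is a contradiction, since $\nn(u,[0,T_k])=k$ for all $k$.

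By continuity of $u$, the function $\lambda$ is bounded on $J$. After rescaling we may assume that $\lambda\le2$ on $J$, and that $\lambda(t_0)=1$ for some $t_0\in J$. Fix a smooth radial $\zeta$ with $0\le\zeta\le1$, equal to one for $|x|\le1$ and to zero for $|x|\ge2$. Put $\zeta_R=\zeta(\cdot/R)$.

\emph{The length of $J$.} Regard $\zeta_R$ as a function $\beta(s)$, and apply the virial identity \eqref{eq:virial} to $\beta\chi_k$. The terms containing derivatives of $\chi_k$ are $O(k^{-1+1/d})$, as in Lemma~\ref{lem:cut}. So the identity holds for $\beta$ itself. The quantity
\[
 \mathcal M(t)=\im\int\zeta_R\,\overline u\;x\cdot\nabla_*u\,dx
\]
satisfies $|\mathcal M|\le CR^2$ by H\"older's inequality. The right side of \eqref{eq:virial} differs from $2Q(u)+2P(u)\ge4E_c$ by terms controlled by the energy in $|x|\ge R$. By compactness, we can choose $R=R(\mathcal K)$ so that $\mathcal M'\ge E_c$ on $J$. Therefore $|J|\le C_1(\mathcal K)$.

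\emph{A lower bound for $\lambda$.} Put $m_R(t)=\|\zeta_Ru(t)\|_2$. The equation gives
\[
 |\partial_tm_R^2|=2|\im Q(u,\zeta_R^2u)|\le CR^{-1}m_R.
\]
Thus $m_R$ is Lipschitz with constant $C/R$. By compactness, $m_R(t_0)\ge c_0(\mathcal K)>0$ for all large $R$. Since $|J|\le C_1$, there is $R_1=R_1(\mathcal K)$ such that $m_{R_1}\ge c_0/2$ on $J$. On the other hand,
\[
 m_{R_1}(t)\le\lambda(t)\|f_t\|_{L^2(|x|<2R_1/\lambda(t))}.
\]
As $\rho\to\infty$, we have $\rho^{-1}\|f\|_{L^2(|x|<\rho)}\to0$ uniformly on compact subsets of $L^q$. It follows that $\lambda\ge c_1(\mathcal K)>0$ on $J$.

So $u(J)$ lies in a compact subset of $L^q$ that depends only on $\mathcal K$. All subintervals of $J$ of length at most $c_2(\mathcal K)$ are then regular. Hence $\nn(u,J)\le1+C_1/c_2$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:rigid}, the maximal solution is not exceptional in either time direction. Propositions~\ref{prop:local} and~\ref{prop:scatter}, with time reversal, give all the assertions.
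\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We first show that every solution with energy at most $E_0$ satisfies
\begin{equation}\label{eq:uniform}
 \nn(u,\R)\le C(E_0).
\end{equation}
Otherwise there is a sequence of such solutions with $\nn(u_n,\R)\to\infty$. After time translations and passage to a subsequence, it satisfies the hypotheses of Proposition~\ref{prop:profiles}. Part (i) of that proposition contradicts Proposition~\ref{prop:rigid}. Estimate \eqref{eq:globalLip} now follows by iterating \eqref{eq:Lip}.

Next let $u_n(0)\to u(0)$ in $X$. Any limit of $u_n$ in the sense of Lemma~\ref{lem:limits} has datum $u(0)$ and energy at most $E(u(0))$, so it equals $u$. By conservation of energy and \eqref{eq:strong}, $u_n(t_n)\to u(t)$ in $X$ whenever $t_n\to t$. This is convergence in $C([-T,T];X)$.

Finally, given $u_+\in\dot H^1$, let $u_n$ be the solution with $u_n(n)=e^{in\Delta}u_+$. The energies are bounded. By Lemma~\ref{lem:limits} and \eqref{eq:uniform}, a subsequence converges to a weak solution $u$ with $\nn(u,\R)<\infty$. Hence $u\in C(\R;X)$. Lemma~\ref{lem:cook} on $[T,n]$ gives
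\[
 |\ell_{u_n}(T,\psi)-\langle u_+,\psi\rangle|\le C_\psi T^{-1/2}.
\]
Let $n\to\infty$ and then $T\to\infty$. By Proposition~\ref{prop:scatter}, the final state of $u$ is $u_+$.
\end{proof}

\appendix

\section{Weak solutions and the virial identity}\label{sec:app}

The approximation below uses none of the results of Sections~\ref{sec:ret}--\ref{sec:global}.

\begin{lemma}[Approximation]\label{lem:weak}
For $u_0\in X$ there is a global weak solution $u$ with $u(0)=u_0$ and $E(u(t))\le E(u_0)$ for all $t$. Let $I$ be an interval on which $E(u(t))=E(u_0)$, and write $u=r^{-(d-2)/2}w$. Then, for every real $\beta\in C_c^\infty(\R)$, the following identity holds on $I$ in integrated form:
\begin{equation}\label{eq:virial}
\begin{split}
 \frac d{dt}\im\int\beta(s)\,\overline u\;x\cdot\nabla_*u\,dx
 =\int\Bigl[&2\beta\bigl(|\nabla w|^2+|w|^q\bigr)+\beta'\Bigl(2|w_s|^2+\frac2d|w|^q\Bigr)\\
 &+(\beta''+2\beta')\re(\overline ww_s)\Bigr].
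\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Choose $u_{0,k}\in C_c^\infty(\Rp)$ converging to $u_0$ in $X$, and put
\[
 F_k(z)=\min(|z|^p,k)z,\qquad G_k(z)=\int_0^{|z|}\min(\rho^p,k)\rho\,d\rho.
\]
The map $F_k$ is globally Lipschitz on $L^2$. By standard semigroup theory \cite[Chapter 4]{CH}, the equation $i\partial_tu_k=Hu_k+F_k(u_k)$ with datum $u_{0,k}$ has a solution
\[
 u_k\in C^1(\R;L^2)\cap C(\R;\operatorname{dom}H).
\]
It conserves $\frac12Q(u_k)+\int G_k(u_k)$, and this quantity is at most $E(u_{0,k})$.

We have $G_k(z)\gtrsim\min(|z|^2,|z|^q)$. So on compact subsets of $\Rp$, the sequence $u_k$ is bounded in $L^\infty H^1$ and $\partial_tu_k$ is bounded in $L^\infty H^{-1}$. A subsequence converges in $L^2_{\rm loc}(\Rp)$, locally uniformly in time. The limit $u$ solves \eqref{eq:NLS} away from the pole. By lower semicontinuity and Fatou's lemma, $u(t)\in X$ and $E(u(t))\le E(u_0)$.

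Since $u_k(t)\in H^2_{\rm loc}(\Rp)$, we may differentiate the left side of \eqref{eq:virial} for $u_k$ and integrate by parts. In the variables \eqref{eq:cyl}, this amounts to pairing the equation with $2\beta\partial_sw_k+(\beta'+2\beta)w_k$. The quadratic terms are those of \eqref{eq:virial}. The nonlinear term is
\[
 \int(d\beta+\beta')\bigl(\re F_k(u_k)\overline{u_k}-2G_k(u_k)\bigr)\,dx.
\]
For $t\in I$, equality of the energies forces $Q(u_k(t))\to Q(u(t))$. Hence $u_k(t)\to u(t)$ strongly in $H^1_{\rm loc}(\Rp)$, and so also in $L^q_{\rm loc}(\Rp)$. Since $1-2/q=2/d$, the nonlinear term tends to $\int(2\beta+\frac2d\beta')|w|^q$. Dominated convergence in time proves \eqref{eq:virial}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. 121 (1999), 131--175.

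\bibitem{BM} J.-M. Bouclet and H. Mizutani, \emph{Uniform resolvent and Strichartz estimates for Schr\"odinger equations with critical singularities}, Trans. Amer. Math. Soc. 370 (2018), 7293--7333.

\bibitem{Bou} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999), 145--171.

\bibitem{BPST} N. Burq, F. Planchon, J. Stalker, and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay}, Indiana Univ. Math. J. 53 (2004), 1665--1680.

\bibitem{CH} T. Cazenave and A. Haraux, \emph{An introduction to semilinear evolution equations}, Oxford University Press, 1998.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008), 767--865.

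\bibitem{DO} P. D'Ancona and T. Ozawa, \emph{Long range asymptotics for the quadratic Aharonov--Bohm NLS}, arXiv:2608.18960 (2026).

\bibitem{JL} T. Jiang and K. Li, \emph{Strong and weak-type dispersive estimates for the energy-critical nonlinear Schr\"odinger equation with an inverse-square potential}, arXiv:2609.07585 (2026).

\bibitem{Kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, and J. Zheng, \emph{The energy-critical NLS with inverse-square potential}, Discrete Contin. Dyn. Syst. 37 (2017), 3831--3866.

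\bibitem{Lieb} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

\bibitem{Miz} H. Mizutani, \emph{Remarks on endpoint Strichartz estimates for Schr\"odinger equations with the critical inverse-square potential}, J. Differential Equations 263 (2017), 3832--3853.

\bibitem{MNN} D. Mukherjee, P. T. Nam, and P.-T. Nguyen, \emph{Uniqueness of ground state and minimal-mass blow-up solutions for focusing NLS with Hardy potential}, J. Funct. Anal. 281 (2021), 109092.

\bibitem{Pec} H. Pecher, \emph{Solutions of semilinear Schr\"odinger equations in $H^s$}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 67 (1997), 259--296.

\bibitem{RV} E. Ryckman and M. Visan, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J. Math. 129 (2007), 1--60.

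\bibitem{Str} M. Struwe, \emph{On uniqueness and stability for supercritical nonlinear wave and Schr\"odinger equations}, Int. Math. Res. Not. (2006), Art. ID 76737.

\bibitem{Suz} T. Suzuki, \emph{Solvability of nonlinear Schr\"odinger equations with some critical singular potential via generalized Hardy--Rellich inequalities}, Funkcial. Ekvac. 59 (2016), 1--34.

\bibitem{VZ} J. L. V\'azquez and E. Zuazua, \emph{The Hardy inequality and the asymptotic behaviour of the heat equation with an inverse-square potential}, J. Funct. Anal. 173 (2000), 103--153.

\bibitem{Vis} M. Visan, \emph{The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions}, Duke Math. J. 138 (2007), 281--374.

\bibitem{Yang} K. Yang, \emph{Scattering of the energy-critical NLS with inverse square potential}, J. Math. Anal. Appl. 487 (2020), 124006.

\end{thebibliography}
\end{document}
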